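\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\begin{document}
\begin{center}
{\large\bf Analysis of the vertexes $B_Q^*B_Q^*V$ with the light-cone QCD sum rules at next-to-leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we calculate the $O(\alpha_s)$ correction to the twist-2 light-cone sum rule for the coupling constant $g_1$ of the spin-$\frac32$ heavy baryons to the light vector mesons, for any heavy quark mass and any distribution amplitude. We also show that the ordered Dirac structures used for these vertexes are linearly dependent, and derive sum rules for $g_1$ and $g_2$ that are free of this ambiguity. The coupling constant $g_2$, once found to be about $-0.04$, is large and grows with the baryon mass.
\end{abstract}

\section{Introduction}

The couplings of the spin-$\frac32$ baryons $\Sigma_Q^*$, $\Xi_Q^*$ and $\Omega_Q^*$ to the mesons $\rho$, $K^*$ and $\phi$ fix the strength of vector meson exchange in models of heavy molecular states. They cannot be measured in decays and have to be calculated.

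Wang and Li derived light-cone sum rules for the four coupling constants $g_1,\dots,g_4$ in these vertexes, and found $g_1\approx6$ and $g_2\approx-0.04$ \cite{WL}. Aliev, Azizi and Savci treated the whole sextet with another current and obtained very different values \cite{AAS}. Huang, Chen and Zhu studied the limit $m_Q\to\infty$ \cite{HCZ}. All three calculations are of leading order (LO) in $\alpha_s$. The two at finite $m_Q$ separate the coupling constants by ordering the Dirac matrices.

Next-to-leading order (NLO) sum rules are available for the couplings of heavy mesons \cite{KRWY,HHV}. For heavy baryons, Groote, K\"orner and Pivovarov calculated the two-point functions at NLO with finite $m_Q$ \cite{GKP}. We know of no published NLO calculation of a vertex $B^*B^*V$.

In this article, we obtain the NLO twist-2 sum rule for $g_1$ with its exact dependence on $m_Q$, and give the pole residues in the same scheme. We also replace the ordering prescription by an exact projection. This adds a term to the sum rule for $g_1$ and changes the one for $g_2$ completely. We do not calculate $g_3$ and $g_4$.

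The sum rules are derived in Sect.2 and evaluated in Sect.3, and we conclude in Sect.4. The power corrections and the two-point sum rule are in the Appendix.

\section{The vertexes $B^*B^*V$ with light-cone QCD sum rules}

We write $m=m_Q$ for the pole mass, $a=\alpha_sC_F/4\pi$, $r=m^2/s$, $r'=m^2/s'$ and $p'=p+q$. A bar over a number means $\bar y=1-y$. Light quark masses are neglected in the coefficient functions. The vertex is parameterized as in Ref.\cite{WL},
\begin{align}
\langle B_i^*(p')|B_j^*(p)V(q)\rangle=\overline U_i^\alpha\Big\{&g_{\alpha\beta}\Big[g_1\slashed\epsilon-\frac{g_2\slashed\epsilon\slashed q}{M_i+M_j}\Big]\nonumber\\
&+\frac{q_\alpha q_\beta}{(M_i+M_j)^2}\Big[g_3\slashed\epsilon-\frac{g_4\slashed\epsilon\slashed q}{M_i+M_j}\Big]\Big\}U_j^\beta\,,
\end{align}
so $g_1+g_2$ is the magnetic coupling. A fifth covariant, which vanishes in the $SU(3)$ limit, is omitted as in Refs.\cite{WL,AAS}.

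The currents are $J_\mu=\epsilon^{abc}q_a^TC\gamma_\mu q'_b\,Q_c$, divided by $\sqrt2$ when $q=q'$, and $\langle0|J_\mu|B^*\rangle=\lambda U_\mu$. The contractions give a factor $N=2$ for $\Omega_Q^*\Omega_Q^*\phi$, and $N=\sqrt2$ for $\Omega_Q^*\Xi_Q^*K^*$, $\Xi_Q^*\Sigma_Q^*(uuQ)K^*$ and $\Sigma_Q^*\Sigma_Q^*\rho^\pm$. We study the correlation function
\begin{gather}
\Pi=\slashed w\,w^\mu z^\nu\,i\!\int d^4x\,e^{ip'\cdot x}\langle0|T\{J^i_\mu(x)\bar J^j_\nu(0)\}|V(q)\rangle\,\slashed z\,,\\
w^2=z^2=w\cdot p=w\cdot q=z\cdot p=0\,.\nonumber
\end{gather}
The vectors $w$ and $z$ are complex and null. A spin-$\frac12$ state of either parity couples to $J_\mu$ through $\gamma_\mu$ or its own momentum, so it drops out exactly. Only the term $g_{\mu\nu}$ of each Rarita-Schwinger spin sum survives, and
\begin{equation}
\Pi=\frac{\lambda_i\lambda_j\,w\cdot z}{(M_i^2-p'^2)(M_j^2-p^2)}\,\slashed w(\slashed p'+M_i)\Big[g_1\slashed\epsilon-\frac{g_2\slashed\epsilon\slashed q}{M_i+M_j}\Big](\slashed p+M_j)\slashed z+\cdots. \label{had}
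\end{equation}

Let $\Gamma(b,c,\dots)$ be the antisymmetrized product of $\slashed b,\slashed c,\dots$, and put $\Gamma=\Gamma(p,\epsilon,q)$. The part of $\Pi$ that is odd in the Dirac matrices has the form
\begin{align}
\Pi_{\rm odd}=N\frac{f_Vm_V}{8\pi^2}\,\slashed w\big\{&w\cdot z\,[F_1\,\epsilon\cdot p\,\slashed p+F_2\,\epsilon\cdot p\,\slashed q+F_3\slashed\epsilon+F_4\Gamma]\nonumber\\
&+w\cdot\epsilon\;z\cdot q\,[F_5\slashed p+F_6\slashed q]\big\}\slashed z\,.
\end{align}
These six structures are not independent, because $\Gamma(w,p,\epsilon,q,z)=0$ in four dimensions. We place this identity between $\slashed w$ and $\slashed z$, and anticommute $\slashed w$ and $\slashed z$ to the ends. With $\doteq$ denoting equality between $\slashed w$ and $\slashed z$, we get
\begin{equation}
w\cdot\epsilon\;z\cdot q\;\slashed p\doteq w\cdot z\,\Gamma\,. \label{R1}
\end{equation}
Such identities are known for on-shell spinors \cite{NL}; here the momenta are off shell. Multiplying Eq.(\ref{R1}) by $\slashed p'$ on the left and by $\slashed p$ on the right gives
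\begin{equation}
p^2\,w\cdot\epsilon\;z\cdot q\;\slashed q\doteq w\cdot z\Big\{p\cdot q\,\Gamma+\big[(p\cdot q)^2-p^2m_V^2\big]\slashed\epsilon+\epsilon\cdot p\,(m_V^2\slashed p-p\cdot q\,\slashed q)\Big\}.
\end{equation}
The four structures proportional to $w\cdot z$ are independent, as one sees by taking $\epsilon$ first transverse to the $(p,q)$ plane and then in it. Hence the well-defined coefficients of $\epsilon\cdot p\,\slashed p$ and $\Gamma$ are
\begin{equation}
{\cal E}=F_1+\frac{m_V^2}{p^2}F_6\,,\qquad {\cal M}=F_4+F_5+\frac{p\cdot q}{p^2}F_6\,.
\end{equation}
By Eq.(\ref{had}), their double poles are proportional to $2g_1$ and $-(g_1+g_2)$, respectively.

If we multiply Eq.(\ref{R1}) by $\slashed p$ on the right only, we get
\begin{equation}
p^2\,w\cdot\epsilon\;z\cdot q\doteq w\cdot z\,\big[p^2\slashed\epsilon\slashed q+p\cdot q\,\slashed p\slashed\epsilon-\epsilon\cdot p\,\slashed p\slashed q\big]\,. \label{dep}
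\end{equation}
The last structure is the one from which $g_2$ is extracted in Refs.\cite{WL,AAS}. Its coefficient has no invariant meaning, even after the matrices are ordered. In particular, the magnetic coupling of the light quarks enters the operator product expansion as $m\,w\cdot\epsilon\,z\cdot q$, and that extraction misses it.

We take the double Borel transform with $M_1^2=M_2^2=2M^2$ and the duality region $s_1+s_2<2s_0$. We then need only $\sigma(s)$, the double spectral density integrated along the line $s_1+s_2=2s$. Exponentiating the denominator shows that
\begin{equation}
F=\int dv\,ds'\,\frac{h(v,s')}{[s'-(p+vq)^2]^2}\quad\Longrightarrow\quad\sigma(s)=h(\tfrac12,s)\,, \label{rule}
\end{equation}
up to a shift of $s$ by $m_V^2/4$, which we keep in the exponential only. To avoid the pole at $p^2=0$, we use $p^2{\cal E}$ and $p^2{\cal M}$. We average them with the functions obtained by interchanging the two baryons, and divide the densities by $s$. The sum rules are
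\begin{equation}
\begin{pmatrix}2g_1\\ g_1+g_2\end{pmatrix}=\frac{Nf_Vm_V}{8\pi^2\lambda_i\lambda_j}\,e^{\frac{M_i^2+M_j^2}{2M^2}-\frac{m_V^2}{4M^2}}\int_{m^2}^{s_0}ds\,e^{-\frac{s}{M^2}}\begin{pmatrix}\sigma_2+\sigma_{\rm pow}\\ \sigma_M\end{pmatrix}. \label{SR}
\end{equation}
Here $\sigma_2$ is the twist-2 density of $F_1$. The tree-level terms $\sigma_{\rm pow}$ and $\sigma_M$ are derived in the Appendix.

In the following, we calculate $\sigma_2$ to $O(\alpha_s)$. At twist 2 we may put $q^2=0$, $\epsilon=q/m_V$ and $z=w^*$, and project out $F_1$ by a trace with $\slashed q$. The meson is replaced by a quark with momentum $\bar uq$ and an antiquark with momentum $uq$, weighted by the distribution amplitude $\phi(u)\equiv\phi_\parallel(u)$.

Let $n$ be the second null vector in the $(p,q)$ plane, with $2q\cdot n=1$, and put $l^+=2l\cdot q$, $l^-=2l\cdot n$. The trace selects one chirality of $Q$, say the left-handed one. The two light quarks have opposite chiralities, and the two assignments do not interfere. A left-handed line of momentum $l$ gives a factor $l^+$, and a right-handed line gives $l^-$.

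Since $q^+=0$, the quark line of the meson is right-handed, unless its two ends exchange a gluon with each other. So $Q$ and the spectator light quark form a tensor current, and each of them forms a vector current with the quark of the meson. At tree level,
\begin{equation}
F_1=\int du\,\phi(u)\int ds'\frac{\rho_T(s')}{s'-(p+uq)^2}\,,\qquad\rho_T=\int_{r'}^1dt\,t\bar t=\frac{\bar r'^2(1+2r')}{6}\,,
\end{equation}
where $t$ is the heavy quark's share of the plus momentum. Thus $\sigma_2=\phi_0\sigma_0$, with $\phi_0=\phi(\frac12)$ and $\sigma_0=s\bar r^3/6$.

A gluon exchanged between two quarks of a baryon has the colour factor $C_F/2$, and each line belongs to two pairs. The correction is therefore half the sum of the meson-like corrections of the three pairs, self-energies included, plus the box diagram with its factor $C_F$. This reduction to pairs is the one used for two-point functions \cite{PS,GKP}. There are no other diagrams, as a colour singlet cannot annihilate into one gluon. We renormalize each pair like the corresponding meson current in the $\overline{\rm MS}$ scheme, both here and in the residues.

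\medskip\noindent{\it The heavy quark and the spectator.}
The correction to the tensor correlator is $\rho_T\to\rho_T(1+4aR_T)$, with the known function $R_T$ of Eq.(\ref{RT}). Taking half of it and integrating over $s'$ gives $a\phi_0\sigma_0R_A$, where
\begin{gather}
R_A=\ln\frac s{\mu^2}+2{\cal L}(r)-3\ln\bar r-\frac{r(7-10r+4r^2)}{\bar r^3}\ln r+\frac{1-23r+16r^2}{6\bar r^2}\,,\label{RA}\\
{\cal L}(r)=2\,{\rm Li}_2(r)+\ln r\ln\bar r\,.\nonumber
\end{gather}
The dilogarithm is handled by parts, using $\bar r^2(1+2r)/r^2=-(\bar r^3/r)'$.

\medskip\noindent{\it The pairs containing a quark of the meson.}
Let the propagating line have mass $m$ and momentum $k_u=k+uq$. The spectator is covered by $m=0$. Put $K_v=(k+vq)^2$ and $D_v=m^2-K_v$; both are linear in $v$.

Consider the vertex correction at $J$. We introduce the Feynman parameters $\beta$ for the propagating line and $\alpha=\bar\beta\zeta$ for the quark of the meson. The denominator becomes $(\ell^2-\beta{\cal D})^3$, with ${\cal D}=\beta m^2+\bar\beta D_v$ and $v=u+\zeta\bar u$. In spinor notation, the part of the numerator without the loop momentum $\ell$ is
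\begin{equation}
-[n|(\bar\alpha\bar u\slashed q+\beta\slashed k_u)\gamma^\rho|q]\;\langle q|(\bar\beta\slashed k_u+m)\gamma_\rho(\slashed k_u+m)|q]=-2\bar\beta({\cal D}-D_1)\,k^+[nq]\,.
\end{equation}
We used $\langle q|\gamma_\rho|q]=2q_\rho$ and $\slashed q|q]=0$. The factor $k^+[nq]$ is the tree structure. The term in $\ell^2$ is that of a vector current. In $4-2\varepsilon$ dimensions, and in units $\mu=1$, the vertex of a colour singlet pair is thus multiplied by
\begin{equation}
V=2a\,e^{\varepsilon\gamma_E}\!\int_0^1\!d\zeta\,d\beta\,\bar\beta\left[\frac{(1-\varepsilon)^2\Gamma(\varepsilon)}{(\beta{\cal D})^{\varepsilon}}+\frac{\Gamma(1+\varepsilon)\,\bar\beta\,({\cal D}-D_1)}{(\beta{\cal D})^{1+\varepsilon}}\right].
\end{equation}
The ultraviolet pole cancels against the field renormalization, and the collinear pole at $\beta=0$ is absorbed into $\phi$. The finite part is
\begin{align}
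\frac Va&=\int_0^1\!d\zeta\Big\{-\frac72+2\Big(1-\frac{D_1}{D_v}\Big)\ln\frac{D_v}{\mu^2}-2\!\int_0^1\!d\beta\Big[\bar\beta\ln\frac{\cal D}{\mu^2}-\frac{D_1}{\beta}\Big(\frac1{D_v}-\frac{\bar\beta^2}{\cal D}\Big)\Big]\Big\}\nonumber\\
&=-2+\int_0^1d\zeta\,\Big(1-\frac{2D_1}{D_v}\Big){\cal R}_v\,,\label{V}\\
{\cal R}_v&=\ln\frac{D_v}{\mu^2}+\frac{m^4}{K_v^2}\ln\frac{D_v}{m^2}+\frac{m^2}{K_v}-1\,.\nonumber
\end{align}
The standard self-energy multiplies the $\slashed k$ part of the propagator by
\begin{equation}
\Sigma=a\Big[{\cal R}_u-\frac{6m^2}{K_u}\ln\frac{D_u}{m^2}\Big]\,. \label{SE}
\end{equation}

We now bring these terms into the form (\ref{rule}). Since $D_v=\bar\zeta D_u+\zeta D_1$,
\begin{equation}
\frac V{aD_u}=-\frac{2+{\cal R}_u}{D_u}+\int_0^1\frac{d\zeta}{\zeta}\left\{2\bar\zeta\Big[\frac{{\cal R}_v}{D_v}-\frac{{\cal R}_u}{D_u}\Big]-(2-\zeta)\frac{{\cal R}_v-{\cal R}_u}{D_u}\right\}.
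\end{equation}
From their discontinuities, $1/D$, ${\cal R}/D$ and $\Sigma/aD$ are integrals of $(s'-K)^{-2}$ over $s'>m^2$ with the weights $1$, $L$ and $L-6\ln\bar r'$, respectively, where
\begin{equation}
L=\ln\frac{s'}{\mu^2}+2\ln\bar r'-\bar r'\,.
\end{equation}
In the last term we insert the dispersion relation of ${\cal R}$, whose density is $-(1+m^4/s''^2)$, and use
\begin{equation}
\frac1{(s''-K_v)D_u}=\int_0^1\frac{d\eta}{(s'-K_{u+\omega\bar u})^2}\,,\qquad\omega=\eta\zeta\,,\quad s'=m^2+\eta(s''-m^2)\,.
\end{equation}
At fixed $\omega$ and $s'$, the remaining integral is elementary:
\begin{gather}
\int_\omega^1d\zeta\,\frac{2-\zeta}{\zeta}\Big[1+\Big(\frac{\omega r'}{\omega r'+\zeta\bar r'}\Big)^2\Big]=-2\ln\omega-\bar\omega+\kappa(\omega,r')\,,\\
\kappa(\omega,r)=-2\ln(1-\bar\omega r)-\frac{\bar\omega r\,(2\bar r+\omega r)}{1-\bar\omega r}\,.\label{kappa}
\end{gather}

The vertex correction at $\bar J$ follows from $u\to\bar u$. Hence only the symmetric part $\phi_s(\xi)=\frac12\big[\phi(\frac{1+\xi}2)+\phi(\frac{1-\xi}2)\big]$ enters. The condition $u+\omega\bar u=\frac12$ gives $\omega=\xi/(1+\xi)$, with the weight $\psi(\omega)=(1+\xi)\phi_s(\xi)$ for $\omega<\frac12$ and $\psi=0$ otherwise. Half the correction of the pair, $(V+\frac12\Sigma)/D_u$, then has
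\begin{equation}
\frac{h(\frac12,s')}a=-\phi_0\Big[2+\frac L2+3\ln\bar r'\Big]+\int_0^1\frac{d\omega}\omega(\psi-\phi_0)\big[\bar\omega(2L-1)-2\ln\omega+\kappa\big]\,. \label{h}
\end{equation}

It remains to attach the third quark. For two lines with squared masses $m_1^2$ and $m_2^2$, the tree density is $\int_0^1dt\,(t\bar ts-\bar tm_1^2-tm_2^2)_+$. A squared propagator is obtained by applying $-\partial/\partial m_i^2$. So $h$ on the heavy line contributes $\sigma_0\langle h\rangle$, where
\begin{equation}
\langle f\rangle=\frac3{\bar r^3}\int_r^1dy\,\bar y^2\,f\big|_{s'=ys,\ r'=r/y}\,. \label{av}
\end{equation}
On the light line, $h$ is taken at $r'=0$ and contributes $\int_r^1dt\,t\int_0^{s\bar t(t-r)/t}ds'\,h$. Both integrals turn $L$ into $\sigma_0\Lambda$, with the same function $\Lambda$:
\begin{align}
\Lambda&=\ln\frac{s\bar r^2}{\mu^2}-\frac{r^2(3-r)}{\bar r^3}\ln r-\frac{17-22r+17r^2}{6\bar r^2}\,,\label{Lam}\\
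\langle\ln\bar r'\rangle&=\ln\bar r+\frac{r(3-3r+r^2)}{\bar r^3}\ln r+\frac{r(5-3r)}{2\bar r^2}\,.\nonumber
\end{align}

\medskip\noindent{\it The box diagram.}
We keep both chiralities here. The numerator is $-2(1-\varepsilon)\slashed\ell\slashed q\slashed\ell$, and after the shift the denominator is $(\ell^2)^3$. Fourier transformation and $\overline{\rm MS}$ subtraction give the correction to $\slashed q\,e^{-i\bar uq\cdot x}$,
\begin{equation}
2a\int_0^1dv\Big[\frac vu\theta(u-v)+\frac{\bar v}{\bar u}\theta(v-u)\Big]e^{-i\bar vq\cdot x}\Big[(1-L_x)\slashed q+\frac{2\,q\cdot x\,\slashed x}{x^2}\Big]\,,
\end{equation}
where $L_x=\ln(-x^2\mu^2e^{2\gamma_E}/4)$. At $v=\frac12$, the integral over $u$ gives $\int d\omega\,\psi$.

The trace with the spectator propagator turns the last bracket into the tree structure times $3-L_x-4\,w\cdot x\,z\cdot x/(w\cdot z\,x^2)$. By the rules (\ref{FT}), this factor becomes $3+\Lambda-\bar t$. The average of $\bar t$ with the tree weight $\bar t(t-r)$ is $\bar r/2$. The box therefore contributes
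\begin{equation}
a\,\sigma_0\,(2\Lambda+5+r)\int_0^1d\omega\,\psi\,. \label{box}
\end{equation}

\medskip\noindent{\it The result.}
We write $\phi_s(\xi)=\phi_0(1-\xi^2)+\delta\phi(\xi)$. The first term has $\psi=\phi_0(1-2\omega)/\bar\omega^3$ for $\omega<\frac12$, so that $\int d\omega\,\psi=\phi_0/2$ and
\begin{gather}
\int_0^1\frac{d\omega}\omega\Big(\frac\psi{\phi_0}-1\Big)\big\{\bar\omega,\ \ln\omega,\ \kappa\big\}=\Big\{0,\ \frac12-\frac{\pi^2}{12},\ \chi(r')\Big\}\,,\\
\chi(r)=2\,{\rm Li}_2(r)-2\,{\rm Li}_2(-\bar r)-\frac{\pi^2}6-r^2+2\ln(2-r)-\bar r(2-r^2)\ln\frac{2-r}{\bar r}\,.\nonumber
\end{gather}
For the second term, $\psi\,d\omega/\omega=\delta\phi\,d\xi/\xi$. Adding Eq.(\ref{RA}), Eq.(\ref{h}) for both lines, and Eq.(\ref{box}), we obtain
\begin{equation}
\boxed{\ \sigma_2(s)=\frac{s\bar r^3}6\left\{\phi_0\,[1+aR(r)]+a\int_0^1\frac{d\xi}\xi\,\delta\phi(\xi)\,{\cal K}(\xi,r)\right\}\ } \label{main}
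\end{equation}
with $\omega=\xi/(1+\xi)$ and
\begin{align}
R={}&\ln\frac s{\mu^2}+2{\cal L}(r)-6\ln\bar r-\frac{r(16-19r+7r^2)}{\bar r^3}\ln r\nonumber\\
&-\frac{20+23r-16r^2-3r^3}{6\bar r^2}+\frac{\pi^2}3+\langle\chi\rangle\,,\\
{\cal K}={}&(4-2\omega)\Lambda-4\ln\omega-2+(7+r)\omega+\langle\kappa\rangle\,.
\end{align}

We have checked the result in three ways.

First, the one-loop evolution equation \cite{ERBL} at $u=\frac12$ reads $d\phi_0/d\ln\mu^2=a\int_0^1(d\xi/\xi)\,\delta\phi\,(4-2\omega)$. It cancels the $\mu$-dependence of ${\cal K}$ and leaves $d\sigma_2/d\ln\mu^2=-a\sigma_2$. The two-point density obeys the same equation, so $g_1$ is independent of $\mu$ at this order.

Second, take a single colour singlet pair with $m=0$, $D_1=0$ and $D_0=Q^2$. The two vertex corrections, the self-energy and the box (with $\bar t=1$) add up to
\begin{equation}
\frac a{\bar uQ^2}\Big[(3+2\ln\bar u)\ln\frac{Q^2}{\mu^2}+\ln^2\bar u-\frac{3\bar u}u\ln\bar u-9\Big]\,.
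\end{equation}
This is the vector coefficient function of deeply virtual Compton scattering \cite{DVCS}.

Third, for $r'\to1$ the last bracket of Eq.(\ref{h}) becomes $2[\bar\omega(L-1)-2\ln\omega]$. This is the one-loop kernel for a quark attached to a straight Wilson line \cite{Rad}, as expected for a static quark.

\section{Numerical result and discussion}

The numbers in this section were estimated by hand, with low-order Gauss and Simpson rules, to about two digits. They illustrate the analytic results and are not a full error analysis.

The correction to the two-point density is $1+aR_\lambda$; see Eq.(\ref{Rl}). Table 1 shows $R$ and $R_\lambda$ after removing their common logarithms. The last column is $7+7\pi^2/6$ and $76/5+4\pi^2/3$. The difference $R-R_\lambda$ runs from $-2.5$ for a massless quark to $-9.8$ for a static one. The charm sum rules are dominated by $r\approx0.2$--$0.4$, where neither limit is adequate.

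\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
$r$&0&0.2&0.3&0.4&0.6&0.8&1\\ \hline
$R-\ln(s/\mu^2)+6\ln\bar r$&0.0&6.5&8.4&10.1&12.9&15.6&18.5\\ \hline
$R_\lambda-\ln(s/\mu^2)+6\ln\bar r$&2.5&13.4&16.0&18.2&21.8&25.0&28.4\\
\hline\hline
\end{tabular}
\end{center}
\caption{The dependence of the radiative corrections on the heavy quark mass.}
\end{table}

We evaluate the vertexes $\Sigma_Q^*\Sigma_Q^*\rho$ with the central inputs of Ref.\cite{WL} at $\mu=1$ GeV. They are $m_V=0.775$ GeV, $f_V=0.216$ GeV, $f_V^\perp=0.165$ GeV, $a_2^\parallel=0.15$, $a_2^\perp=0.14$, $A(\frac12)=1.55$ and $\langle\bar qq\rangle=-(0.24\ {\rm GeV})^3$. For charm, $m=1.35$ GeV, $M^2=2.5$ GeV$^2$ and $s_0=11$ GeV$^2$. For bottom, $m=4.7$ GeV, $M^2=5.1$ GeV$^2$ and $s_0=45$ GeV$^2$. We take $\alpha_s=0.47$, the Wandzura-Wilczek forms of the twist-3 amplitudes, and the asymptotic value $\widehat C(\frac12)=-3/32$.

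The Borel averages of $(R,R_\lambda)$ are $(12.5,\,18.2)$ for charm and $(23.5,\,30.6)$ for bottom. The ratio of the twist-2 term to the perturbative two-point function thus falls by about $15\%$, or by $30$--$35\%$ if the ratio is expanded in $\alpha_s$. Table 2 lists all the terms. The $\delta\phi$ term of Eq.(\ref{main}) changes the twist-2 correction by less than $5\%$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline\hline
&$\Sigma_c^*\Sigma_c^*\rho$&$\Sigma_b^*\Sigma_b^*\rho$\\ \hline
$\sigma_2$: LO, $O(\alpha_s)$&$0.45,\ 0.27$&$0.41,\ 0.47$\\
$\sigma_{\rm pow}$: twist-4, $\langle\bar qq\rangle$, $F_6$&$-0.12,\ 0.16,\ -0.11$&$-0.09,\ 0.16,\ -0.03$\\
$\sigma_M$&$1.46$&$3.2$\\
$\rho$: LO, $O(\alpha_s)$, $\langle\bar qq\rangle^2$&$0.105,\ 0.096,\ 0.033$&$0.107,\ 0.164,\ 0.033$\\ \hline
$g_1$ (LO)&4.0&4.7\\
$g_1$ (NLO)&4.1&4.5\\
$g_2$ (LO)&27&64\\ \hline
$g_1,\ g_2$ of Ref.\cite{WL}&$6.11,\ -0.053$&$5.30,\ -0.044$\\
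\hline\hline
\end{tabular}
\end{center}
\caption{The integrals of the densities with the weight $e^{-(s-m^2)/M^2}$, in GeV$^4$ for $\sigma$ and GeV$^6$ for $\rho$, and the coupling constants. Each coupling constant is divided by residues of the same order.}
\end{table}

The radiative corrections are large and raise $\lambda$ by $30\%$ for charm and almost $50\%$ for bottom. In $g_1$ they cancel almost completely once the power terms are included. Using NLO residues in an LO sum rule would therefore underestimate $g_1$ by about a factor of two. The radiative corrections to the power terms are not included. If these terms were multiplied by the same factors as the perturbative ones, $g_1$ would be $3.4$ for charm and $4.0$ for bottom. The term from $F_6$, which the ordering prescription omits, lowers the LO charm coupling by more than $20\%$.

The coupling $g_2$ is positive, and some three orders of magnitude larger than in Ref.\cite{WL}. Heavy quark symmetry requires $(g_1+g_2)/M_B$ to be independent of the heavy flavor at leading power. We find about $12$ GeV$^{-1}$ for both charm and bottom. The combination $g_1+g_2$ is called $g_1$ in Ref.\cite{AAS}; its moduli there, $15\pm1$ and $18\pm2$, do not show this scaling.

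\section{Conclusion}

We have calculated the $O(\alpha_s)$ correction to the twist-2 sum rule for $g_1$ in the vertexes $\Omega_Q^*\Omega_Q^*\phi$, $\Omega_Q^*\Xi_Q^*K^*$, $\Xi_Q^*\Sigma_Q^*K^*$ and $\Sigma_Q^*\Sigma_Q^*\rho$. The result, Eq.(\ref{main}), holds for any heavy quark mass and any distribution amplitude. For $\Sigma_Q^*\Sigma_Q^*\rho$ the correction is large but mostly cancels against that of the residues.

We have also shown that the ordered structures used for $g_2$ are linearly dependent. The sum rules (\ref{SR}) are free of this ambiguity and of spin-$\frac12$ contributions, and they give a large magnetic coupling with the expected heavy quark scaling.

The power terms and $g_2$ remain at LO. The three-particle amplitudes, the gluon and mixed condensates, and the terms proportional to $m_s$ have still to be added to the projected sum rules.

\section*{Appendix}

{\it Fourier transforms.} We write the propagators as
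\[
S(x)=\frac1{16\pi^2}\int_0^\infty dT_1\Big(\frac{iT_1}2\slashed x+m\Big)e^{x^2T_1/4-m^2/T_1}\,,
\]
with $T_1=tT$ for the heavy quark and $T_2=\bar tT$ for the spectator. The Borel transform sets $T=M^2$. With $P=p+uq$, the Gaussian integral over $x$ gives the first line below. The second line holds for factors that multiply the massless propagator:
\begin{gather}
x_\alpha\to-\frac{2iP_\alpha}T\,,\qquad\text{with the contraction}\quad x_\alpha x_\beta\to-\frac{2g_{\alpha\beta}}T\,,\nonumber\\
x^2\to-\frac4{T_2}\,,\qquad\frac1{x^2}\to-\frac{T_2}8\,,\qquad L_x\to\ln\frac{\mu^2}{T_2}+\gamma_E+1\,. \label{FT}
\end{gather}
The last rule says that $-L_x$ has the weight $\ln(s'/\mu^2)-1$, which is $L$ at $r'=0$.

\medskip\noindent{\it Tree-level terms.} In terms of the two-particle amplitudes of Ref.\cite{BB}, and for each colour,
\begin{align}
\Phi=\langle0|q_1(x)\bar q_2(0)|V\rangle=-\frac1{12}\int du\,e^{-i\bar uq\cdot x}\Big\{&f_Vm_V\Big[\slashed X-\frac i4\Gamma(\epsilon,q,x)\,g^{(a)}\Big]\nonumber\\
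&+f_V^\perp\Big[\frac i2m_V^2\,\epsilon\cdot x\,h^{(s)}-\slashed\epsilon\slashed q\,\phi_\perp\Big]\Big\}\,,
\end{align}
\[
X_\mu=\epsilon_\mu g^{(v)}-iq_\mu\,\epsilon\cdot x\,\widehat B+q_\mu\frac{\epsilon\cdot x}{q\cdot x}\frac{m_V^2x^2}{16}A+\frac{m_V^2}2x_\mu\,\epsilon\cdot x\,\widehat C\,.
\]
Here $B=\phi-g^{(v)}$, $\widehat B=\int_0^uB$, and $\widehat C$ is the double integral of $C=g_3+\phi-2g^{(v)}$. The $O(m_V^2)$ terms of the tensor matrix element do not contribute to $F_1$. We neglect them, and the twist-4 terms, in $F_5$ and $F_6$.

The integrand of the correlation function is $6N\,S_Q(x)\,{\rm Tr}[\slashed w\Phi\slashed z\widetilde S]$, where $\widetilde S=i\slashed x/2\pi^2x^4+\langle\bar qq\rangle/12$ refers to the spectator. After partial integration in $u$, the chiral-even part of $\frac14{\rm Tr}[\slashed w\{\cdots\}\slashed z\slashed x]/f_Vm_V$ is
\begin{align}
&-w\cdot z\,\epsilon\cdot x\Big[\phi+\frac{m_V^2x^2}{16}(A+8\widehat C)\Big]+m_V^2\widehat C\,\epsilon\cdot x\,w\cdot x\,z\cdot x+\frac i4g^{(a)}x^2\,w\cdot\epsilon\,z\cdot q\nonumber\\
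&+\Big(g^{(v)}+\frac14g^{(a)\prime}\Big)w\cdot\epsilon\,z\cdot x-i\Big(\widehat B+\frac14g^{(a)}\Big)z\cdot q\,w\cdot x\,\epsilon\cdot x\,.
\end{align}
Terms proportional to $z\cdot\epsilon\,w\cdot x$ vanish after the integration and are not shown.

We apply the rules (\ref{FT}) and the Wandzura-Wilczek relation $u(g^{(v)}+\frac14g^{(a)\prime})=\frac14g^{(a)}-\widehat B$, which holds when the three-particle amplitudes are neglected. We find $F_4=0$ and
\begin{gather}
\{F_5,F_6\}=\int du\,\{1,u\}\int\frac{ds'\,G(u,s')}{s'-P^2}\,,\\
G=\int_{r'}^1dt\,t\Big[2\bar t\widehat B-\frac{g^{(a)}}2\Big]+\gamma\,\delta(s'-m^2)\,,\qquad\gamma=\frac{4\pi^2f_V^\perp}{3f_Vm_V}\,\phi_\perp\langle\bar qq\rangle\,.\nonumber
\end{gather}
In $p^2{\cal M}$, the function $G$ is multiplied by $p\cdot P=P^2-\frac u2\,\partial P^2/\partial u$. Partial integration in $u$ gives
\[
-s\,\sigma_M=\int_{m^2}^sds'\Big[s'G+\frac{s-s'}2\,\partial_u(uG)\Big]_{u=1/2}\,.
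\]
With the amplitudes symmetrized and taken at $u=\frac12$, the results are
\begin{align}
\sigma_{\rm pow}={}&-\frac{m_V^2}4\Big[\frac{1-r^2}2A+\frac{8(1-r^3)}3\widehat C\Big]-\frac{4\pi^2f_V^\perp m_V}{3f_V}h^{(s)}\langle\bar qq\rangle\,\delta(s-m^2)\nonumber\\
&+\frac{m_V^2}{2s}\Big[\gamma-\frac{g^{(a)}}4s\bar r^2\Big]\,,\\
\sigma_M={}&\frac{g^{(a)}s}{16}\big(3-4r+r^2+2r^2\ln r\big)-\frac{1+r}2\,\gamma\nonumber\\
&-\frac{Bs}{24}\big(1-6r+3r^2+2r^3-6r^2\ln r\big)\,.
\end{align}
The second line of $\sigma_{\rm pow}$ comes from $F_6$.

The LO twist-2 term and the $h^{(s)}$ term have the same coefficients as in Ref.\cite{WL}. Our twist-4 terms differ from those of that paper; in particular we find $A$ itself rather than its integral. For $m\to\infty$, the combination $A+8\widehat C$ and the ratio of the $g^{(a)}$ and $\phi_\perp$ terms agree with Ref.\cite{HCZ}.

\medskip\noindent{\it Pole residues.} With the same projection, the coefficient of $\slashed p$ in the two-point function gives
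\begin{gather}
\lambda^2e^{-M_B^2/M^2}=\frac3{32\pi^4}\int_{m^2}^{s_0}ds\,e^{-s/M^2}\rho(s)\,,\nonumber\\
\rho=\rho_0(1+aR_\lambda)+\frac{16\pi^4}9\langle\bar qq\rangle\langle\bar q'q'\rangle\,\delta(s-m^2)\,,\\
\rho_0=\frac{s^2}{360}\big(6-45r+10r^2+30r^3-r^5-60r^2\ln r\big)\,.\nonumber
\end{gather}
The $O(\alpha_s)$ term was first calculated in Ref.\cite{GKP}. We need it in our scheme, so we assemble it from the three pairs.

The light pair is a massless vector current and contributes $\frac12\cdot3a\rho_0$. Each heavy-light pair has a squared mass $s'=ys$ and a plus fraction $t\in(y,1)$, and is folded with a free light line. The tensor pair enters with $\int dt\,t^2(ts-s')\,\rho_T$. The vector pair enters with
\[
\int dt\,\bar t\,\Big[\rho_V+\frac{\bar t(ts-s')}{2s'}(\rho_V+\rho_S)\Big]\,,\qquad\rho_V=\frac{s'\bar r'^2(2+r')}6\,,\quad\rho_S=\frac{s'r'\bar r'^2}2\,,
\]
where $\rho_V$ and $\rho_S$ are its spin-1 and spin-0 densities. At tree level, each of the two foldings reproduces $\rho_0$. With the corrections $\rho_X\to\rho_X(1+4aR_X)$, and $r'=r/y$,
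\begin{align}
R_\lambda=\frac32+\frac{s^2}{72\rho_0}\int_r^1dy\,\bar y^2\bar r'^2\big\{&2(3+2y+y^2)(1+2r')R_T(r')\nonumber\\
&+(1+10y+y^2)(2+r')R_V(r')+3\bar y^2r'R_S(r')\big\}\,. \label{Rl}
\end{align}
The functions $R_X$ are the two-loop corrections to the heavy-light tensor \cite{PZ}, vector and scalar \cite{GKPR} correlators. In terms of the pole mass,
\begin{align}
R_T(r)={}&\frac12\ln\frac{m^2}{r\mu^2}+{\cal L}-\frac{1+8r}{2(1+2r)}\ln\bar r+\frac{r(1-7r+5r^2)}{\bar r^2(1+2r)}\ln r+\frac{7+13r-32r^2}{12\bar r(1+2r)}\,,\label{RT}\\
R_V(r)={}&{\cal L}-\frac{4+5r}{2(2+r)}\ln\bar r-\frac{r(5+4r-5r^2)}{2\bar r^2(2+r)}\ln r+\frac{6-9r-5r^2}{4\bar r(2+r)}\,,\\
R_S(r)={}&{\cal L}-\frac{5-2r}2\ln\bar r+\frac{(3-r)(1-2r)}{2\bar r}\ln r+\frac94\,.
\end{align}
The form (\ref{RT}) is the continuation to $s>m^2$ of the function $\omega_7$ of Ref.\cite{AAGW}, with the factor $\overline m_b^2$ removed. It has the known massless limit $\frac7{12}+\frac12\ln(s/\mu^2)$ and the known static limit.

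\end{document}
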